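# The multidegrees for which von Neumann's inequality holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=(n_1,\dots,n_d)$ be a vector of positive integers. We determine when von Neumann's inequality for $d$ commuting contractions holds for all polynomials of multidegree at most $n$, and when it holds for all rational inner functions of multidegree at most $n$. Both questions have the same answer: either $d\le 2$, or $n$ is a permutation of $(k,1,1)$. In particular, there are rational inner functions of multidegrees $(2,2,1)$ and $(1,1,1,1)$ outside the Schur–Agler class. The first of these solves a problem posed by Knese in 2010. It comes from a factorization theorem: every real trigonometric polynomial in two variables equals $|a|^2-|b|^2$, with no increase in degree and with $a$ free of zeros on the closed bidisk. Finally, we classify the multidegrees in which every real stable polynomial has a power with a definite determinantal representation.

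## 1. Introduction

Let $\mathbb D$ be the unit disk and $\mathbb T$ the unit circle. A holomorphic function $f$ on $\mathbb D^d$ belongs to the *Schur class* if $|f|\le 1$. It belongs to the *Schur–Agler class* $\mathcal{SA}$ if $\|f(T)\|\le 1$ for every $d$-tuple $T$ of commuting strict contractions on a Hilbert space. By the inequalities of von Neumann and Andô [An], the two classes agree when $d\le2$.

They differ when $d\ge 3$. The counterexample of Kaijser and Varopoulos [V] has multidegree $(2,2,2)$, and that of Crabb and Davie [CD] has multidegree $(3,3,3)$. A rational inner counterexample appears in [GKW, Example 5.1]. On the other hand, Kummert [Ku2] proved that rational inner functions of multidegree $(1,1,1)$ lie in $\mathcal{SA}$, and Knese [K2] extended this to $(k,1,1)$. See [K5] for a survey. In this article we locate the exact boundary between these two kinds of behavior.

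**Definition.** Let $\mathcal P_n$ be the space of complex polynomials of degree at most $n_j$ in $z_j$ for each $j$. The *reflection* of $p\in\mathcal P_n$ is
$$\tilde p(z)=z^n\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)}\in\mathcal P_n .$$
A *rational inner function of multidegree at most $n$* is a quotient $\tilde p/p$, where $p\in \mathcal P_n$ has no zeros in $\mathbb D^d$. We call $p$ *strictly stable* if it has no zeros in $\overline{\mathbb D}^{\,d}$.

Knese also proved that if $p\in\mathcal P_{(k,l,1)}$ is strictly stable, then $z_1^rz_2^s\,\tilde p/p\in\mathcal{SA}$ for some $r,s\ge0$ [K2, Theorem 2.6]. He left open whether the monomial is ever needed [K2, §5], and we know of no earlier solution. We answer the following questions.

- Is the monomial necessary? If so, can it be chosen in terms of the multidegree alone?
- For which multidegrees does every rational inner function lie in $\mathcal{SA}$?
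- For which multidegrees does every polynomial satisfy von Neumann's inequality?

The obstruction we use for inner functions is the difference between nonnegativity and sums of squares. Let $\mathcal T_m$ be the space of real trigonometric polynomials with frequencies in $\prod_j[-m_j,m_j]$, and let
$$\Sigma_m=\Big\{\sum_\nu|q_\nu|^2 : q_\nu\in\mathcal P_m\Big\}\subseteq\mathcal T_m .$$
Knese reduced his problem to finding a positive element of $\mathcal T_m\setminus\Sigma_m$ of the form $|a|^2-|b|^2$, with $a$ free of zeros on the bidisk. In §2 we show that requiring this form is no restriction.

**Theorem 1.1.** *Let $m=(k,l)$ and $t\in\mathcal T_m$. There are $a,b\in\mathcal P_m$, with $a$ strictly stable, such that $t=|a|^2-|b|^2$ on $\mathbb T^2$.*

In §3 we combine this theorem with a three-variable construction and two explicit quadratic polynomials to prove our main result.

**Theorem 1.2.** *Let $n_1\ge\dots\ge n_d\ge1$. The following statements are equivalent.*

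1. *$\|f(T)\|\le\sup_{\mathbb D^d}|f|$ for all $f\in\mathcal P_n$ and all $d$-tuples $T$ of commuting contractions.*
2. *Every rational inner function of multidegree at most $n$ lies in $\mathcal{SA}$.*
3. *Every Schur function $q/p$, where $p,q\in\mathcal P_n$ and $p$ has no zeros in $\mathbb D^d$, lies in $\mathcal{SA}$.*
4. *Either $d\le2$, or $n=(k,1,1)$ for some $k$.*

The sufficiency of (4) follows quickly from the theorems of Andô and Knese. The new content is its necessity, both for polynomials and for inner functions. We also obtain a full answer to the question about monomials.

**Corollary 1.3.** *Suppose that $n$ does not satisfy (4). For every monomial $z^\mu$ there is a nonempty open set of strictly stable $p\in\mathcal P_n$ with $z^\mu\tilde p/p\notin\mathcal{SA}$. In particular, already in multidegree $(2,2,1)$, the monomial in Knese's theorem can be neither omitted nor chosen independently of $p$.*

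In §3.1 we apply the same constructions to determinantal representations. A real polynomial $h(x_1,\dots,x_N)$ is *real stable* if it does not vanish when all $x_j$ have positive imaginary part. It is *determinantal* if
$$h=c\det(A_0+x_1A_1+\dots+x_NA_N),$$
where $c\in\mathbb R$, the matrices $A_j$ are Hermitian, and $A_1,\dots,A_N$ are positive semidefinite. Real stable polynomials in two variables are determinantal [HV, BB]. Brändén [Br] showed that no power of the eight-variable Vámos polynomial is determinantal. Kummer, Plaumann and Vinzant [KPV] reproved this using sums of squares.

**Theorem 1.4.** *Let $n_1\ge\dots\ge n_N\ge1$. Every real stable polynomial of multidegree at most $n$ has a determinantal power if and only if*
$$N\le2,\qquad\text{or}\qquad n=(k,l,1),\qquad\text{or}\qquad n=(k,1,1,1).$$
*In these cases the square is always determinantal.*

Thus five is the least number of variables in which a multi-affine real stable polynomial can fail to have a determinantal power.

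Our results leave the following finer questions open.

**Open Problem.** Classify the finite sets $S\subseteq\mathbb N^d$ such that von Neumann's inequality holds for all polynomials supported on $S$. Determine the best constant in the inequality for multidegrees $(2,2,1)$ and $(1,1,1,1)$.

## 2. Differences of two squares on the torus

We begin with three standard facts.

First, the cone $\Sigma_m$ is closed. Indeed, the trace of any Gram matrix of $t\in\Sigma_m$ in the monomial basis equals the mean of $t$. Hence a convergent sequence in $\Sigma_m$ has bounded Gram matrices.

Second, by the maximum principle applied to $b/a$,
$$a(z)+\zeta\, b(z)\text{ is strictly stable}\iff a\text{ is strictly stable and }|a|>|b|\text{ on the torus}.\tag{2.1}$$

Third, put $z_j=(x_j-i)/(x_j+i)$ and define the *Cayley transform* of $q\in\mathcal P_m$ by
$$(\mathcal Cq)(x)=q(z)\prod_j(x_j+i)^{m_j}.$$
This is a linear automorphism of $\mathcal P_m$ that turns reflection into conjugation of coefficients. The map
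$$t\longmapsto t(z)\prod_j(1+x_j^2)^{m_j}\tag{2.2}$$
identifies $\mathcal T_m$ with the real polynomials of multidegree at most $2m$, and it sends $|q|^2$ to $|\mathcal Cq|^2$. Therefore it identifies $\Sigma_m$ with the sums of squares among these polynomials.

**Definition 2.1.** A pair $a,b\in\mathcal P_m$ is *obstructed* if $a+\zeta b$ is strictly stable and $|a|^2-|b|^2\notin\Sigma_m$.

In this section we construct obstructed pairs for $m=(2,2)$ and $m=(1,1,1)$. We first treat two variables.

*Proof of Theorem 1.1.* Consider the real polynomial map
$$\Psi:\mathcal P_m\times\mathcal P_m\to\mathcal T_m,\qquad\Psi(a,b)=|a|^2-|b|^2 .$$
It vanishes at $(1,z_1^k)$, and its differential there is
$$(u,v)\longmapsto 2\operatorname{Re}\big(u-z_1^{-k}v\big).$$
The expressions $u-z_1^{-k}v$ include all Laurent polynomials with exponents in $[-k,k]\times[0,l]$. Their real parts fill $\mathcal T_m$, so the differential is surjective.

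Choose a neighborhood of $(1,z_1^k)$ on which $a$ is strictly stable. By the submersion theorem, its image under $\Psi$ contains $\varepsilon t$ for some $\varepsilon>0$. Dividing the corresponding pair by $\sqrt\varepsilon$ proves the theorem. ∎

In three variables the analogous differential is not surjective, so we need a nonnegative trigonometric polynomial that lies in its image but not in $\Sigma_m$. We obtain one by Hilbert's method. We start with a sum of squares having finitely many nondegenerate zeros, and add a term that is singular at these zeros but is not a combination of products of polynomials vanishing there. See [Re] for this method, and [BIJV] for its formulation on real projective varieties.

**Lemma 2.2.** *Write $z_j=e^{i\theta_j}$. The trigonometric polynomial*
$$t=3+2\cos(\theta_2+\theta_3)+2\cos\theta_1\,(\cos\theta_2+\cos\theta_3)+\tfrac12\sin\theta_1\,(\cos\theta_3-\cos\theta_2)$$
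*has the following properties.*

1. *$t\ge0$ on $\mathbb T^3$.*
2. *$t\notin\Sigma_{(1,1,1)}$.*
3. *$t=\operatorname{Re}(u+\bar z_1v)$ for some $u,v\in\mathcal P_{(1,1,1)}$.*

*Proof.* Put $\ell_\pm=1\pm z_2+z_2z_3$, $C=\cos(\theta_1/2)$ and $S=\sin(\theta_1/2)$. Write $\theta_2=\sigma+\tau$ and $\theta_3=\sigma-\tau$. Since
$$|\ell_\pm|^2=3+2\cos(\theta_2+\theta_3)\pm2(\cos\theta_2+\cos\theta_3),$$
we have
$$t=C^2|\ell_+|^2+S^2|\ell_-|^2+2CS\sin\sigma\sin\tau.\tag{2.3}$$

(1) We have $e^{-i\sigma}\ell_\pm=2\cos\sigma\pm e^{i\tau}$. Bounding a modulus below by the absolute value of the imaginary part gives
$$|\ell_+\ell_-|=\big|4\cos^2\!\sigma\;e^{-i\tau}-e^{i\tau}\big|\ge(4\cos^2\!\sigma+1)\,|\sin\tau|\ge|\sin\sigma\sin\tau| .$$
So (2.3) is a positive semidefinite quadratic form in $(C,S)$.

(2) Suppose that $t=\sum_\nu|q_\nu|^2$ with $q_\nu\in\mathcal P_{(1,1,1)}$. Write $e^{-i\theta_1/2}q_\nu=Cf_\nu+Sg_\nu$, where $f_\nu,g_\nu\in\mathcal P_{(1,1)}$ are polynomials in $z_2,z_3$. Comparing coefficients with (2.3) gives
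$$\sum|f_\nu|^2=|\ell_+|^2,\qquad\sum|g_\nu|^2=|\ell_-|^2,\qquad\operatorname{Re}\sum f_\nu\bar g_\nu=\sin\sigma\sin\tau .$$

The polynomial $\ell_+$ vanishes at the two points $z_2=z_3=e^{\pm2\pi i/3}$, so each $f_\nu$ vanishes there too. These points impose independent conditions on the four-dimensional space $\mathcal P_{(1,1)}$. Hence $f_\nu\in\operatorname{span}(\ell_+,z_2-z_3)$. In the same way, the points $z_2=z_3=-e^{\pm2\pi i/3}$ give $g_\nu\in\operatorname{span}(\ell_-,z_2-z_3)$.

The functions $e^{-i\sigma}\ell_\pm$ and $e^{-i\sigma}(z_2-z_3)=2i\sin\tau$ are even in $\sigma$. Therefore every product $f_\nu\bar g_\nu$ is even in $\sigma$. This is a contradiction, because $\sin\sigma\sin\tau$ is not.

(3) On $\mathbb T^3$,
$$t=\operatorname{Re}\Big[3+2z_2z_3+(z_1+\bar z_1)(z_2+z_3)+\frac{z_1-\bar z_1}{4i}(z_3-z_2)\Big],$$
and the bracket has the required form. ∎

**Theorem 2.3.** *Obstructed pairs exist for $m=(2,2)$ and for $m=(1,1,1)$.*

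*Proof.* The Motzkin polynomial $x_1^4x_2^2+x_1^2x_2^4-3x_1^2x_2^2+1$ is nonnegative and is not a sum of squares. By (2.2), it gives a nonnegative element of $\mathcal T_{(2,2)}\setminus\Sigma_{(2,2)}$. Since $\Sigma_{(2,2)}$ is closed, adding a small positive constant makes this element strictly positive while keeping it outside the cone. Theorem 1.1 and (2.1) now give an obstructed pair.

For $m=(1,1,1)$, take $t,u,v$ from Lemma 2.2 and choose $\eta>0$ with $t+\eta\notin\Sigma_m$. Put
$$a=1+\varepsilon(u+\eta),\qquad b=z_1-\varepsilon v .$$
Then
$$\frac{|a|^2-|b|^2}{2\varepsilon}=t+\eta+\frac\varepsilon2\big(|u+\eta|^2-|v|^2\big).$$
For small $\varepsilon>0$, the right-hand side is strictly positive and lies outside $\Sigma_m$, and $a$ is strictly stable. By (2.1), the pair is obstructed. ∎

## 3. Multidegrees and the Schur–Agler class

We now prove Theorem 1.2. We use repeatedly that $\mathcal{SA}$ is closed under locally uniform limits, which follows from the power series definition of $f(T)$. Also, membership in $\mathcal{SA}$ is unaffected by adding variables on which the function does not depend.

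We need two results of Knese.

**(A)** ([K1]; see [K2, Theorems 2.1 and 2.2].) Suppose that $p\in\mathcal P_n$ has no zeros in $\mathbb D^d$ and $\tilde p/p\in\mathcal{SA}$. Then
$$|p|^2-|\tilde p|^2=\sum_{j=1}^d(1-|z_j|^2)K_j,$$
where $K_j$ is a sum of squared moduli of polynomials in $\mathcal P_{n-e_j}$, and $e_j$ is the $j$th unit vector.

**(B)** ([K2, Theorem 2.5].) If $p\in\mathcal P_{(k,1,1)}$ is strictly stable, then $\tilde p/p\in\mathcal{SA}$.

Statement (B) is formulated in [K2] for $p$ of degree $(k,1,1)$. Polynomials of smaller degree are limits of these. The next lemma is the reduction indicated in [K2, §5], which works in any number of variables.

**Lemma 3.1.** *Let $a,b\in\mathcal P_m$ be an obstructed pair and let $p=a+\zeta b\in\mathcal P_{(m,1)}$. Then $\tilde p/p\notin\mathcal{SA}$.*

*Proof.* We have $\tilde p=\tilde b+\zeta\tilde a$. For $z$ on the torus and $\zeta=0$, the left-hand side of (A) is $|a|^2-|b|^2$. On the right-hand side only the last term survives, and it belongs to $\Sigma_m$. Thus $\tilde p/p\in\mathcal{SA}$ would contradict Definition 2.1. ∎

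For polynomials we use the operators introduced by Varopoulos [V], in the $4\times4$ size considered by Holbrook [Ho].

**Lemma 3.2.** *The polynomials*
$$\begin{aligned}
f&=2(z_1+z_2)^2-7z_1z_2+4z_3(z_1+z_2)\in\mathcal P_{(2,2,1)},\\
g&=2(z_1+z_2)(z_3+z_4)-3i(z_1-z_2)(z_3-z_4)+6z_1z_2+2z_3z_4\in\mathcal P_{(1,1,1,1)}
\end{aligned}$$
*violate von Neumann's inequality on commuting $4\times4$ contractions.*

*Proof.* We first bound the supremum norms. On $\mathbb T^3$, put $y=|z_1+z_2|\in[0,2]$. Then $(z_1+z_2)^2=y^2z_1z_2$, so
$$|f|\le|2y^2-7|+4y=\max\{2y^2+4y-7,\ 9-2(y-1)^2\}\le9 .$$

On $\mathbb T^4$, write $z_{1,2}=\lambda e^{\pm i\theta}$ and $z_{3,4}=\mu e^{\pm i\varphi}$, with $\lambda,\mu\in\mathbb T$ and $\lambda/\mu=e^{i\psi}$. Put $X=\cos\theta\cos\varphi$ and $Y=\sin\theta\sin\varphi$. Then
$$\frac{g}{4\lambda\mu}=2(X+\cos\psi)+i(3Y+\sin\psi),\qquad|X|+|Y|\le1 .$$
The squared modulus is convex in $(X,Y)$, so it suffices to bound it at the four vertices of this square.

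- At $(\pm1,0)$ it equals $5\pm8\cos\psi+3\cos^2\psi\le16$.
- At $(0,\pm1)$ it equals $16-3(1\mp\sin\psi)^2\le16$.

Hence $|g|\le16$.

Next let $u,v\in\mathbb C^d$ satisfy $|u_j|^2+|v_j|^2=1$ for all $j$, and put
$$T_j=\begin{pmatrix}0&0&0&0\\u_j&0&0&0\\v_j&0&0&0\\0&u_j&v_j&0\end{pmatrix}.$$
Each $T_j$ is a contraction. The only possibly nonzero entry of $T_jT_k$ is $u_ju_k+v_jv_k$, in the lower left corner. So the $T_j$ commute, and every homogeneous quadratic $F$ satisfies $\|F(T)\|=|F(u)+F(v)|$.

For $f$, take
$$u=\Big(\tfrac1{\sqrt2},\tfrac1{\sqrt2},\tfrac2{\sqrt5}\Big),\qquad v=\Big(\tfrac{ie^{i\pi/3}}{\sqrt2},\tfrac{ie^{-i\pi/3}}{\sqrt2},\tfrac{-i}{\sqrt5}\Big).$$
Then $f(u)=\frac12+\frac{16}{\sqrt{10}}$ and $f(v)=\frac52+\frac4{\sqrt{10}}$. Thus $\|f(T)\|=3+2\sqrt{10}>9$.

For $g$, take
$$u=\Big(\tfrac2{\sqrt{13}},\tfrac2{\sqrt{13}},\tfrac1{\sqrt2},\tfrac1{\sqrt2}\Big),\qquad v=\Big(\tfrac{3i}{\sqrt{13}},\tfrac{-3i}{\sqrt{13}},\tfrac1{\sqrt2},\tfrac{-1}{\sqrt2}\Big).$$
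Then $g(u)=\frac{16}{\sqrt{26}}+\frac{24}{13}+1$ and $g(v)=\frac{36}{\sqrt{26}}+\frac{54}{13}-1$. Thus $\|g(T)\|=6+2\sqrt{26}>16$. ∎

*Proof of Theorem 1.2.* Statement (3) clearly implies (1) and (2).

Assume (4). If $d\le2$, then (3) follows from Andô's inequality. Let $n=(k,1,1)$ and let $q/p$ be as in (3). Replacing $p(z)$ by $p(\rho z)$ and $q(z)$ by $\rho\,q(\rho z)$, and letting $\rho\uparrow1$ at the end, we may assume that $p$ is strictly stable and $|q|<|p|$ on $\mathbb T^3$.

We apply the classical approximation by inner functions [Ru, Theorem 5.5.1], raising the degree in the first variable only. Since $|\tilde q|=|q|$ on $\mathbb T^3$, (2.1) shows that
$$P_M=p+z_1^M\tilde q\in\mathcal P_{(k+M,1,1)}$$
is strictly stable. By (B),
$$\frac{\tilde P_M}{P_M}=\frac{q+z_1^M\tilde p}{p+z_1^M\tilde q}\in\mathcal{SA}.$$
These functions converge locally uniformly to $q/p$ as $M\to\infty$. This proves (3).

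Now assume that (4) fails. Then $n\ge n'$ coordinatewise, where $n'=(2,2,1)$ if $d=3$, and $n'=(1,1,1,1,0,\dots,0)$ if $d\ge4$. Lemma 3.2 shows that (1) fails.

By Theorem 2.3 and Lemma 3.1, there is a strictly stable $p_0\in\mathcal P_{n'}$ with $f_0=\tilde p_0/p_0\notin\mathcal{SA}$. For $0<\rho<1$, put $p=p_0\prod_j(1+\rho z_j)^{n_j-n_j'}\in\mathcal P_n$. Then $p$ is strictly stable, and
$$\frac{\tilde p}{p}=f_0\prod_j\Big(\frac{z_j+\rho}{1+\rho z_j}\Big)^{n_j-n_j'}\longrightarrow f_0$$
locally uniformly as $\rho\uparrow1$. Hence $\tilde p/p\notin\mathcal{SA}$ for $\rho$ near $1$, and (2) fails. ∎

*Proof of Corollary 1.3.* The preceding proof gives a strictly stable $p\in\mathcal P_n$ with $f=\tilde p/p\notin\mathcal{SA}$. Let $\phi_\rho$ be the automorphism of $\mathbb D^d$ with coordinates $(z_j+\rho)/(1+\rho z_j)$. The polynomial
$$P=(p\circ\phi_{-\rho})\prod_j(1-\rho z_j)^{n_j}\in\mathcal P_n$$
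is strictly stable and satisfies $\tilde P/P=f\circ\phi_{-\rho}$. Therefore
$$\big(z^\mu\tilde P/P\big)\circ\phi_\rho=\phi_\rho^{\,\mu}\,f\longrightarrow f\qquad(\rho\uparrow1).$$
Composition with $\phi_\rho$ preserves $\mathcal{SA}$, because $\phi_\rho$ maps commuting strict contractions to commuting strict contractions. So $z^\mu\tilde P/P\notin\mathcal{SA}$ for $\rho$ near $1$. This condition is open in $P$, since strict stability is open and $\mathcal{SA}$ is closed. ∎

### 3.1. Determinantal powers of real stable polynomials

Under the Cayley transform, real stable polynomials of multidegree at most $n$ correspond to polynomials $H\in\mathcal P_n$ that satisfy $\tilde H=H$ and have no zeros in the open polydisk.

If $n$ has last entry $1$, and $\omega$ is the last variable, then $\tilde H=H$ means that $H=p+\omega\tilde p$. Such an $H$ has no zeros in the open polydisk whenever $p$ is strictly stable, since then $|\tilde p/p|\le1$. For $n=(m,1,1)$ and $p=a+\zeta b$, we have
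$$H=a+\zeta b+\omega\tilde b+\zeta\omega\tilde a.\tag{3.1}$$

We first prepare the sufficiency part of Theorem 1.4. Write $Z_n=z_1I_{n_1}\oplus\dots\oplus z_NI_{n_N}$. We use Kummert's minimal realization theorem in the following form.

**(C)** ([Ku1]; see [K3, Theorems 1.1 and 1.4].) Let $\Phi$ be a square rational matrix function that is holomorphic near $\overline{\mathbb D}^{\,2}$ and unitary on $\mathbb T^2$. Then
$$\Phi=A+BZ(I-DZ)^{-1}C,\qquad U=\begin{pmatrix}A&B\\C&D\end{pmatrix}\text{ unitary},\qquad Z=Z_{(r_1,r_2)}.$$
Here $r_j$ is the degree of the Blaschke product $\det\Phi$ in $z_j$, with the other variable fixed on $\mathbb T$. This degree is the minimal size of a unitary realization of the corresponding slice of $\Phi$.

**Lemma 3.3.** *Let $m=(k,l)$ and let $a\in\mathcal P_m$ be strictly stable. Let $\Phi$ be as in (C), with $\det\Phi$ a constant multiple of $(\tilde a/a)^r$. There is a unitary $U$ such that, for all matrices $W$ of the size of $\Phi$,*
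$$\det\big(I-U(W\oplus Z_{rm})\big)=\big(a/a(0)\big)^r\det(I-\Phi W).$$

*Proof.* For $z_2\in\mathbb T$, the polynomial $\tilde a(\cdot,z_2)$ has degree exactly $k$ and all its zeros lie in $\mathbb D$. The analogous statement holds in the other variable. Hence $a$ and $\tilde a$ are coprime, and (C) applies with $Z=Z_{rm}$.

Put $e=\det(I-DZ)$. Taking a Schur complement and then multiplying by $U^*$ gives
$$e\det\Phi=\det\begin{pmatrix}A&-BZ\\C&I-DZ\end{pmatrix}=\det U\,\det(D^*-Z).$$
Thus $\tilde a^{\,r}$ divides $\det(D^*-Z)$. Both have multidegree exactly $rm$, so their quotient is constant. It follows that $e=(a/a(0))^r$. A second Schur complement gives $\det(I-U(W\oplus Z))=e\det(I-\Phi W)$. ∎

For necessity we use the *Rayleigh differences*
$$\Delta_{ij}h=\partial_ih\,\partial_jh-h\,\partial_i\partial_jh .$$
Part (2) of the next lemma is the obstruction of [KPV]. We include its proof in our normalization.

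**Lemma 3.4.** *Let $h$ be real stable.*

1. *If $h^2$ divides a sum of squares $\sum u_\nu^2$ of real polynomials, then $h$ divides every $u_\nu$.*
2. *If some power of $h$ is determinantal, then every $\Delta_{ij}h$ is a sum of squares.*
3. *If some power of $h=\delta y^2+2\beta y+\alpha$ is determinantal, where $\alpha,\beta,\delta$ do not involve $y$, then $\beta^2-\alpha\delta$ is a sum of squares.*

*Proof.* (1) Let $\pi$ be an irreducible real factor of $h$. It is real stable. Choose $v\in\mathbb R_{>0}^N$ at which its top-degree part does not vanish. For every real $x$, the polynomial $s\mapsto\pi(x+sv)$ is nonconstant and has only real roots. So the real zero set of $\pi$ has dimension $N-1$, and every real polynomial vanishing on it is divisible by $\pi$ [BCR, Theorem 4.5.1]. Thus $\pi$ divides each $u_\nu$. Cancel $\pi^2$ and repeat.

(2) Let $h^r=c\det L$, where $L=A_0+\sum x_jA_j$. Differentiating the logarithm twice gives $r\Delta_{ij}h/h^2=\operatorname{tr}(L^{-1}A_iL^{-1}A_j)$. Hence, on $\mathbb R^N$,
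$$r\,h^{2r-2}\Delta_{ij}h=c^2\big\|A_i^{1/2}\operatorname{adj}(L)A_j^{1/2}\big\|_{\mathrm{HS}}^2 .$$
The right-hand side is a sum of squares of real polynomials. Apply (1) to $h^{r-1}$.

(3) We may assume $\delta\ne0$. By Hurwitz's theorem, $\delta=\lim_{R\to\infty}h(x,iR)/(iR)^2$ is real stable. By (2),
$$\Delta_{yy}h=2(\delta y+\beta)^2+2(\beta^2-\alpha\delta)=\sum_\nu(u_\nu y+v_\nu)^2$$
for some real polynomials $u_\nu,v_\nu$ not involving $y$. Since $\sum u_\nu^2=2\delta^2$, part (1) gives $u_\nu=c_\nu\delta$ with $\sum c_\nu^2=2$. The coefficient of $y$ then gives $\sum c_\nu v_\nu=2\beta$. Consequently
$$\sum_\nu(v_\nu-c_\nu\beta)^2=2(\beta^2-\alpha\delta).\qquad∎$$

Let $h=\mathcal CH$ with $H$ as in (3.1), and let $y,y'$ be the variables corresponding to $\zeta,\omega$. Writing $h=\alpha+\beta y+\gamma y'+\delta yy'$, we have, for real $x$,
$$\Delta_{yy'}h=\beta\gamma-\alpha\delta=4\big(|\mathcal Ca|^2-|\mathcal Cb|^2\big),\qquad h(x,i,i)=-4\,\mathcal Ca.\tag{3.2}$$
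The first identity compares the determinants of the $2\times2$ coefficient matrices of $h$ in the bases $(y,1)$, $(y',1)$ and $(y+i,y-i)$, $(y'+i,y'-i)$. Each of the two changes of basis has determinant $-2i$.

Obstructed pairs will handle two of the three minimal cases of Theorem 1.4. For the third we use a theorem of Blekherman, Smith and Velasco.

**(D)** ([BSV]; see [BIJV] for a proof by dimensions of faces.) Let $X\subseteq\mathbb P^M$ be a nondegenerate, geometrically irreducible real variety with Zariski dense real points. The sums of squares of linear forms make up a closed cone in the degree two part of its coordinate ring. If $\deg X>\operatorname{codim}X+1$, then some quadratic form that is nonnegative on $X(\mathbb R)$ lies outside this cone.

**Lemma 3.5.** *There is a real stable polynomial $h=\delta y^2+2\beta y+\alpha$, with $\alpha,\beta,\delta\in\mathbb R[x_1,x_2]$ of bidegree at most $(2,2)$, such that $\beta^2-\alpha\delta$ is not a sum of squares.*

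*Proof.* We regard polynomials of bidegree at most $(2,2)$ or $(4,4)$ as forms of that bidegree on $\mathbb P^1\times\mathbb P^1$. Put $g_1=x_1^2-1$ and $g_2=x_2^2-4$, and start from
$$h_0=(x_1y+g_1)(x_2y+g_2).$$
For $h_0$ we have $\beta^2-\alpha\delta=\ell^2/4$, where $\ell=x_1g_2-x_2g_1$.

As a quadratic in $x_2$, the form $\ell$ has coefficients without a common zero. Its discriminant $x_1^4+14x_1^2+1$ has four simple roots and is positive on $\mathbb R$. So the curve $X=\{\ell=0\}$ is geometrically irreducible and has Zariski dense real points. The forms of bidegree $(2,2)$, taken modulo $\ell$, embed $X$ as a nondegenerate curve of degree $8$ in $\mathbb P^7$.

By (D), there is a form $F$ of bidegree $(4,4)$ that is nonnegative on $X(\mathbb R)$ and is not a sum of squares modulo $\ell$. Since the cone of sums of squares is closed, we may take $F$ strictly positive on $X(\mathbb R)$.

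The binary quadratic forms $x_j$ and $g_j$ are coprime, so they generate all binary quartics. Hence $F$ is a combination of $x_1x_2$, $x_1g_2$, $x_2g_1$ and $g_1g_2$ with coefficients of bidegree $(2,2)$. Since $x_1g_2\equiv x_2g_1\pmod\ell$, there are real $\alpha',\beta',\delta'$ of bidegree $(2,2)$ such that
$$F':=\beta'(x_1g_2+x_2g_1)-\alpha'x_1x_2-\delta'g_1g_2\equiv F\pmod\ell .$$
Put $h=h_0+\varepsilon(\delta'y^2+2\beta'y+\alpha')$. Its coefficients satisfy
$$\Delta:=\beta^2-\alpha\delta=\tfrac14\ell^2+\varepsilon F'+\varepsilon^2(\beta'^2-\alpha'\delta').$$

For small $\varepsilon>0$, compactness shows that $\Delta$ is strictly positive on $\mathbb P^1(\mathbb R)^2$, because $F'>0$ wherever $\ell=0$. Moreover, $\Delta/\varepsilon\to F$ modulo $\ell$ as $\varepsilon\to0$. So $\Delta$ is not a sum of squares for small $\varepsilon>0$.

It remains to prove stability. The polynomial $\hat h=\delta yy'+\beta(y+y')+\alpha$ is the Cayley transform of a polynomial of the form (3.1). When $\varepsilon=0$,
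$$\hat h(x,i,i)=(x_1^2+ix_1-1)(x_2^2+ix_2-4),$$
and each factor has two roots in the open lower half-plane. By (3.2), $a$ is strictly stable for $\varepsilon=0$, and hence for all small $\varepsilon$. By (3.2) again, the positivity of $\Delta$ says that $|a|>|b|$ on $\mathbb T^2$. So $a+\zeta b$ is strictly stable and $\hat h$ is real stable. Therefore $h=\hat h(x,y,y)$ is real stable. ∎

*Proof of Theorem 1.4.* Suppose first that $n$ is not on the list. Then $n$ dominates one of
$$(2,2,2),\qquad(2,2,1,1),\qquad(1,1,1,1,1,0,\dots,0).$$
In the first case, Lemmas 3.5 and 3.4(3) give a real stable polynomial with no determinantal power. In the other two cases, take an obstructed pair from Theorem 2.3, define $H$ by (3.1), and put $h=\mathcal CH$. Then $h$ is real stable. By (3.2) and (2.2), $\Delta_{yy'}h$ is not a sum of squares. By Lemma 3.4(2), no power of $h$ is determinantal.

For the converse it suffices to treat $n=(k,l,1)$, which includes the case $N\le2$, and $n=(k,1,1,1)$. Put $r=1$ in the first case and $r=2$ in the second. Let $h=\mathcal CH$ be real stable, with $H=p+\omega\tilde p$. We claim that
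$$H^r=H(0)^r\det(I-UZ_{rn})\quad\text{for some unitary }U.\tag{3.3}$$
The polynomial $p=H|_{\omega=0}$ has no zeros in the open polydisk, so it is a limit of the strictly stable polynomials $p(\rho\,\cdot)$. Since the unitary group is compact, we may assume that $p$ is strictly stable.

If $n=(k,l,1)$, then (3.3) is Lemma 3.3 with $a=p$, $\Phi=-\tilde p/p$ and $W=\omega$, after reordering the coordinates.

If $n=(k,1,1,1)$, put $m=(k,1)$ and write $H$ as in (3.1). Every nonnegative element of $\mathcal T_{(k,1)}$ is a sum of two squared moduli of elements of $\mathcal P_{(k,1)}$ [K2, Lemma 3.2]. So $|a|^2-|b|^2=|q_1|^2+|q_2|^2$ on $\mathbb T^2$, with $q_1,q_2\in\mathcal P_m$. Put
$$Q=\begin{pmatrix}q_1&-\tilde q_2\\q_2&\tilde q_1\end{pmatrix},\qquad Q^\sharp=\operatorname{adj}Q,\qquad\Phi=\frac1a\begin{pmatrix}-bI_2&Q\\-Q^\sharp&-\tilde bI_2\end{pmatrix}.$$
Then $QQ^\sharp=Q^\sharp Q=(a\tilde a-b\tilde b)I_2$, and $Q^\sharp=z^mQ^*$ on $\mathbb T^2$. It follows that $\Phi$ is unitary on $\mathbb T^2$ and that $\det\Phi=(\tilde a/a)^2$. For $W=\zeta I_2\oplus\omega I_2$,
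$$\det(I-\Phi W)=a^{-4}\Big((a+\zeta b)(a+\omega\tilde b)+\zeta\omega(a\tilde a-b\tilde b)\Big)^2=(H/a)^2 .$$
Lemma 3.3 again gives (3.3).

Finally, let $X=\bigoplus_jx_jI_{rn_j}$. The Cayley transform of (3.3) is
$$h^r=H(0)^r\det\big((I-U)X+i(I+U)\big).$$
Let $E$ be the orthogonal complement of $\ker(I-U)$, and let $U_E$ and $X_E$ be the compressions of $U$ and $X$ to $E$. The matrix above is block triangular with respect to $\ker(I-U)\oplus E$, and its first diagonal block is $2iI$. Hence
$$h^r=c\,\det\big(X_E+i(I-U_E)^{-1}(I+U_E)\big)$$
for a constant $c$. The constant matrix in this pencil is Hermitian, and the coefficients of $X_E$ are positive semidefinite. Since $h$ is real, so is $c$. Thus $h^r$ is determinantal, and therefore so is $h^2$. ∎

**Remark 3.6.** The case $(k,l,1)$ of Theorem 1.4 is essentially a restatement of Kummert's scalar theorem; compare [K4]. The passage from a sum of two squares to a matrix inner function in the case $(k,1,1,1)$ adapts the method of [Ku2, K2].

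**Remark 3.7.** By [BSV] and (2.2), every nonnegative element of $\mathcal T_m$ lies in $\Sigma_m$ exactly when the embedding of $\mathbb P^1\times\dots\times\mathbb P^1$ by forms of multidegree $m$ has minimal degree. For $m$ with positive entries, this happens only for $m=(k)$ and, up to order, $m=(k,1)$. Thus Theorem 1.2 says that von Neumann's inequality holds in multidegree $(m,1)$ precisely when this variety has minimal degree.
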